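\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newcommand{\var}{\text{var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf Fisher's Exact Test and Neyman's Null\\ in Two by Two Tables with Unequal Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For completely randomized experiments with binary outcomes, Ding and Dasgupta (2016) justified Fisher's exact test under the sharp null hypothesis. They also showed that monotone potential outcomes are least favorable for the variance of the difference in proportions. We prove that, at zero average effect, they are least favorable for the exact size of the test as well. For all arm sizes and every level $\alpha\le 0.05$, the one-sided Fisher exact test rejects with probability at most $\alpha$ whenever the finite-population average causal effect is zero or negative. This was known only for equal arms, and the best bound for unequal arms was $2\alpha$. Levels between $0.05$ and $1/2$ remain open for unequal arms.
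\end{abstract}

\section{\bf Introduction}

Randomization inference has worked with two null hypotheses from its beginning. Fisher (1935) tested the sharp null that the treatment affects no unit. Neyman (1923) studied the average causal effect, which can vanish even when some units are helped and others are harmed. With a binary outcome the standard analysis is Fisher's exact test, although the conclusion drawn from it usually concerns the average effect.

Ding and Dasgupta (2016) examined both hypotheses. They identified Fisher's exact test with the randomization test of the sharp null. Their Theorem 1 states that, for given margins of the potential outcomes, the difference in proportions has its largest variance under monotonicity; see also Robins (1988) and Aronow et al.\ (2014). At zero average effect, monotonicity is the sharp null. A comparison of variances, however, yields inference only through a Normal approximation, and in one of their simulations a nominal 95\% interval covers with probability $0.858$. The comparisons of the two nulls by Ding (2017) and Wu and Ding (2021) are also asymptotic.

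In finite samples, Chiba (2015) and Rigdon and Hudgens (2015) test the average effect by maximizing a $p$-value over all compatible tables of potential outcomes. Li and Ding (2016), Aronow et al.\ (2023) and Zhang (2026) reduce the cost of this search. Caughey et al.\ (2023) show that randomization tests remain valid when no unit is helped, which does not allow effects to cancel.

The closest work is by Sudijono et al.\ (2026). They prove that Fisher's exact test is valid for Neyman's null at every one-sided level $\alpha\le1/2$ when the arms have equal sizes. For unequal arms they bound the size by $2\alpha$, and they leave open the best constant that can replace $2$, as a function of the allocation ratio.

In this paper, we (i) show that for completely randomized experiments this constant is $1$, for every allocation and every $\alpha\le0.05$, and (ii) deduce that at these levels the sharp null is least favorable for every monotone test. The proof rests on an identity of the kind used in Stein's method (Stein 1986). It uses no approximation and no computer enumeration.

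Section 2 sets out the notation and recalls the variance bound. Section 3 states the results, explains why unequal arms need a new argument, and presents the identity. Section 4 describes what remains open. Appendix A contains the lemmas, and Appendix B the proofs of the theorems.

\section{\bf Potential outcomes, hypotheses, and the observed table}

\subsection{\bf The Science table and the variance bound}

Each of $N$ units has fixed potential outcomes $Y_i(1),Y_i(0)\in\{0,1\}$. Table \ref{tb:tables} counts the four types of unit. We call the $N_{10}$ units of type $(1,0)$ \emph{helped} and the $N_{01}$ units of type $(0,1)$ \emph{harmed}. With $\tau_i=Y_i(1)-Y_i(0)$, the average causal effect is
$$
\tau=\frac1N\sum_{i=1}^N\tau_i=\frac{N_{10}-N_{01}}{N}.
$$
The sharp null is $N_{10}=N_{01}=0$. Neyman's null is $\tau=0$, and its one-sided version is $\tau\le0$.

\begin{table}[ht]
\centering
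\caption{The Science table (left) and the observed table (right)}\label{tb:tables}
\medskip
\begin{tabular}{|c|cc|}
\hline
 & $Y(0)=1$ & $Y(0)=0$\\ \hline
$Y(1)=1$ & $N_{11}$ & $N_{10}$\\
$Y(1)=0$ & $N_{01}$ & $N_{00}$\\ \hline
\end{tabular}
\qquad
\begin{tabular}{|c|cc|c|}
\hline
 & outcome $1$ & outcome $0$ & sum\\ \hline
treatment & $n_{11}$ & $n_{10}$ & $N_1$\\
control & $n_{01}$ & $n_{00}$ & $N_0$\\ \hline
\end{tabular}
\end{table}

A uniformly chosen set of $N_1$ units receives the treatment, and the other $N_0=N-N_1$ units receive the control. This choice is the only source of randomness. The estimator $\widehat\tau=n_{11}/N_1-n_{01}/N_0$ has variance $S_1^2/N_1+S_0^2/N_0-S_\tau^2/N$, where $S_1^2$, $S_0^2$ and $S_\tau^2$ are the finite-population variances of $Y_i(1)$, $Y_i(0)$ and $\tau_i$. Theorem 1 of Ding and Dasgupta (2016) is the bound
\begin{equation}\label{eq:DD}
\frac{S_\tau^2}{N}\ge\frac{|\tau|(1-|\tau|)}{N-1},
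\end{equation}
with equality exactly when $N_{10}=0$ or $N_{01}=0$.

\subsection{\bf Fisher's $p$-value and monotone tests}

Write the observed table as $x=(n_{11},n_{10},n_{01},n_{00})$, and let $n_{+1}=n_{11}+n_{01}$. The one-sided Fisher $p$-value is
$$
p(x)=\sum_{k\ge n_{11}}\binom{N_1}{k}\binom{N_0}{n_{+1}-k}\Big/\binom{N}{n_{+1}}.
$$
Two moves make a table more favorable to the treatment:
$$
e_1=(1,-1,0,0),\qquad e_0=(0,0,-1,1).
$$
A function of the table is \emph{increasing} if neither move lowers it. For example, $-p$ is increasing. A nonrandomized test is \emph{monotone} if the indicator of its rejection region is increasing.

\section{\bf Fisher's exact test under Neyman's null}

\subsection{\bf Validity for every allocation}

\begin{theorem}\label{thm:main}
Let $N_1,N_0\ge1$ and $0<\alpha\le1/20$. For every Science table with $\tau\le0$,
$$
P\{p(x)\le\alpha\}\le\alpha .
$$
\end{theorem}

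The bound is sharp: if $\alpha$ is a possible value of $p$, equality holds for some table that satisfies the sharp null. The next result is the counterpart of (\ref{eq:DD}) at $\tau=0$, with the exact size in place of the variance.

\begin{corollary}\label{cor:lf}
If a monotone test has size $\alpha\le1/20$ under the sharp null, then its size under $\tau\le0$ is also $\alpha$. Moreover, for $\alpha\le 1/20$, Fisher's exact test is uniformly most powerful among monotone level $\alpha$ tests of $\tau\le0$.
\end{corollary}

\begin{corollary}\label{cor:two}
The two-sided test that doubles the smaller one-sided Fisher $p$-value is valid for $\tau=0$ at every level up to $0.10$. This statement and Theorem \ref{thm:main} hold under every exchangeable assignment mechanism, including Bernoulli assignment with any common probability.
\end{corollary}

For example, a trial with 2:1 allocation and observed table $(5,1,0,3)$ has $p=1/21$. Theorem \ref{thm:main} rejects $\tau\le0$ at level $0.05$, whereas the earlier bound supports only level $0.095$. In large trials, halving a one-sided level of $0.025$ requires about 21\% more units to keep 80\% power, so the factor of two is a real cost.

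\subsection{\bf Why unequal arms are different}

For equal arms, Sudijono et al.\ (2026) show that the test is valid conditionally on $n_{+1}$. This fails for unequal arms. Take $N_1=1$ and $N\ge2/\alpha$, with one helped unit, one harmed unit, and all other units of type $(0,0)$. Then $\tau=0$, but given $n_{+1}=2$ the test rejects with probability one.

The same example shows that the discreteness of the test matters. Consider the randomized version of the test, whose conditional size under the sharp null is exactly $\alpha$ (Tocher 1950). Here it rejects with probability
$$
\frac1N\left\{1+\alpha+(N-2)\frac{N\alpha-1}{N-1}\right\}=\alpha+\frac{1-\alpha}{N(N-1)}>\alpha .
$$
A proof must therefore average over the margin $n_{+1}$, and it must use the part of the level that Fisher's test leaves unspent.

\subsection{\bf A nonlinear form of Neyman's variance formula}

For a function $f$ on tables with row sums $(N_1-1,N_0-1)$, define a function on tables with row sums $(N_1,N_0)$ by
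$$
\cA f(a,b,c,d)=ad\,f(a-1,b,c,d-1)-bc\,f(a,b-1,c-1,d).
$$
For fixed margins, this is the birth and death Stein operator of the Hypergeometric distribution (see Holmes 2004). At a table $s=(a,b,c,d)$ in the domain of $f$, also define
\begin{align*}
\cD f(s)={}&a\{f(s)-f(s-e_1)\}+b\{f(s+e_1)-f(s)\}\\
&+c\{f(s+e_0)-f(s)\}+d\{f(s)-f(s-e_0)\}.
\end{align*}
Throughout, a term with coefficient zero is omitted.

When $N_{10}=N_{01}\ge1$, the \emph{reduced experiment} deletes one helped and one harmed unit, and randomizes the rest to arms of sizes $N_1-1$ and $N_0-1$. Let $E'$ denote expectation over its observed table.

\begin{theorem}\label{thm:stein}
Suppose $\tau=0$. For every $f$,
\begin{equation}\label{eq:stein}
E(\cA f)=-\kappa\,E'(\cD f),\qquad \kappa=\frac{N_{10}N_1N_0}{N(N-1)},
\end{equation}
where the right side is zero if $N_{10}=0$. In particular, $E(\cA f)\le0$ if $f$ is increasing.
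\end{theorem}

If $f$ is the difference in proportions, then $\cD f=2$ and $\cA f=N_1N_0(\widehat\tau^{\,2}-\widehat V)$, where $\widehat V$ is Neyman's variance estimator. In that case (\ref{eq:stein}) says that $\widehat V$ has bias $S_\tau^2/N$.

The proof of Theorem \ref{thm:main} uses the identity twice. First we bound the rejection indicator by $\alpha+\cA\phi$ for an explicit $\phi$. This function rises toward the critical boundary and falls beyond it, so $\cD\phi$ takes both signs. We then construct an increasing $\chi$ such that $\cD\phi+\cA\chi$, together with the unspent level, is nonnegative at every table. The reduced experiment also has zero average effect, so $E'(\cA\chi)\le0$, and the theorem follows.

\section{\bf Discussion}

At the usual significance levels, a rejection by Fisher's exact test in a completely randomized experiment is exact evidence about the average causal effect, whatever the allocation. The conclusion needs neither monotonicity of the effects nor a super-population model. It applies equally to the hypotheses that the causal risk ratio or the causal odds ratio is at most one.

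Our result falls short of the natural complete statement, which is validity for all $\alpha\le1/2$. We conjecture that this statement is true, but we have not proved it. The restriction to $1/20$ comes from the numerical estimates in the appendices. The range cannot extend beyond $1/2$: with equal arms and $N_{10}=N_{01}=N/2$, we always have $n_{11}=n_{01}$, and $p$ tends to $1/2$ in probability.

We have also not treated two-sided $p$-values other than the doubled one, or the Horvitz--Thompson statistic that Sudijono et al.\ (2026) use for Bernoulli designs. Finally, it would be useful to know whether Corollary \ref{cor:lf} has an analogue at nonzero values of $\tau$, with the tables that attain (\ref{eq:DD}) in place of the sharp null.

\appendix
\makeatletter
\renewcommand{\@seccntformat}[1]{APPENDIX~\csname the#1\endcsname.\hspace*{1em}}
\makeatother
\numberwithin{equation}{section}

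\section{\bf Lemmas and their proofs}

Let $s=(a,b,c,d)$ be a table of the reduced experiment, so that $N_1=a+b+1$ and $N_0=c+d+1$. A function written without an argument is evaluated at $s$. Put $(A,B,C,D)=(a+1,b+1,c+1,d+1)$, $s^*=s+e_1+e_0$, and
\begin{gather*}
S=A+B+C+D=N+2,\qquad K=A+C,\qquad L=B+D,\qquad \nu=(N_0-N_1)/S,\\
\zeta=(AD-BC)/S,\qquad g=ad-BC,\qquad q=BC+\zeta g,\qquad q^*=q+2(S-1)\zeta .
\end{gather*}
Expanding the products gives
\begin{gather}
B+\zeta=\frac{(A+B)L}{S},\quad C+\zeta=\frac{(C+D)K}{S},\quad \zeta=1+\frac{g-B-C-1}{S},\quad AD-bc=g+N,\label{eq:alg1}\\
q=(B+\zeta)(C+\zeta)+(S-1)\zeta(\zeta-1)=ad+(\zeta-1)g,\qquad q^*=bc+(\zeta+1)(AD-bc).\label{eq:alg2}
\end{gather}
Each of the moves $e_1,e_0$ raises $\zeta$ by less than one. The quantities $K$, $L$, $B+\zeta$ and $C+\zeta$ are the same at $s$ and $s^*$.

Let $F=p(A,b,c,D)$, so that $F=P(H\ge A)$ for a Hypergeometric variable $H$, and let
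$$
G=AD\,P(H=A)=\frac{N_1!\,N_0!\,(K-1)!\,(L-1)!}{N!\,a!\,b!\,c!\,d!}.
$$
Writing $(a)_j$ and $a^{(j)}$ for falling and rising factorials, define
\begin{equation}\label{eq:series}
\ell=\frac{1-F}{G}=\sum_{j\ge0}\frac{(a)_j(d)_j}{B^{(j+1)}C^{(j+1)}},\qquad
r=\frac FG=\sum_{j\ge0}\frac{(b)_j(c)_j}{A^{(j+1)}D^{(j+1)}}.
\end{equation}
Each move strictly raises $\ell$ and strictly lowers $r$ and $F$. Further, put
$$
m=1+(S-1)\zeta\ell,\qquad \rho=1-(S-1)\zeta r,\qquad\text{so that}\quad Fm=1-(1-F)\rho .
$$
For a level $\alpha\in[0,1]$, put
$$
J=\frac{\alpha-F}{G}=\alpha\ell-(1-\alpha)r,\qquad J^+=A(L-1)J+1,\qquad J^-=C(L-1)J-1 .
$$
The \emph{mirror} map $(a,b,c,d)\mapsto(d,c,b,a)$ preserves $F$, $G$, $\zeta$ and $g$. It exchanges $K$ with $L$ and $e_1$ with $e_0$, and it changes the sign of $\nu$. We call $s$ \emph{significant} if $ad>0$ and $F\le1/20$.

\begin{lemma}\label{lem:rec}
If $b>0$, then $J^+=bKJ(s+e_1)$; if $b=0$, then $J^+=\alpha/F$. If $d>0$, then $J^-=dKJ(s-e_0)$; if $d=0$, then $J^-=-(1-\alpha)/(1-F)$. If $bc>0$, then $bcJ(s^*)=ADJ+1$. In all cases,
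\begin{equation}\label{eq:three}
J^+-J^-+K(d-b-\nu)J=2+2(S-1)\zeta J .
\end{equation}
\end{lemma}

\begin{proof}
By Altham (1969), $F=P(\theta_1<\theta_0)$ for independent $\theta_1\sim\text{Beta}(A,B)$ and $\theta_0\sim\text{Beta}(C,D)$. Hence, for $b>0$,
$$
F-F(s+e_1)=\binom{A+b}{A}E\{\theta_0^A(1-\theta_0)^b\}=\frac{G}{A(L-1)},\qquad \frac{G(s+e_1)}{G}=\frac{bK}{A(L-1)}.
$$
This gives the formula for $J^+$. Its mirror image, applied at $s-e_0$, gives the formula for $J^-$. The boundary cases follow from $r=1/(AD)$ when $b=0$, and $\ell=1/(BC)$ when $d=0$. The formula for $J(s^*)$ follows from $F-F(s^*)=G/(AD)$ and $G(s^*)/G=bc/(AD)$. Finally, (\ref{eq:three}) holds because $(A-C)L+K(d-b)=2S\zeta$ and $K\nu=C-A+2\zeta$.
\end{proof}

For $ad>0$, define
\begin{equation}\label{eq:lambda}
\lambda=S(B+\zeta)(C+\zeta)\sum_{j\ge0}(j+1)(j+2)\frac{(a-1)_j(d-1)_j}{B^{(j+3)}C^{(j+3)}} .
\end{equation}

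\begin{lemma}\label{lem:series}
We have $m>0$ and $ad\,\lambda=q\ell+\zeta-1$. If $bc>0$, then $bc\,\lambda(s^*)=ad\,\lambda+2m$. If $\zeta\ge0$, then
\begin{equation}\label{eq:rbound}
r\ge\frac{\zeta+1}{q^*},\qquad \rho\le\frac{(B+\zeta)(C+\zeta)}{q^*}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$, let $w_k=(a)_{k-1}(d)_{k-1}/\{B^{(k+1)}C^{(k+1)}\}$ and $l_k=(B+k)(C+k)w_k$. Put $M_i=\sum_k k^iw_k$. Then $\sum_k l_k=\ell$ and $l_k-l_{k+1}=S(k-\zeta)w_k$. Summing the latter relation with weights $1$ and $k$, we obtain
$$
\frac1{BC}=S(M_1-\zeta M_0),\qquad \ell=S(M_2-\zeta M_1),\qquad \ell=BCM_0+(B+C)M_1+M_2 .
$$
With $\Gamma=S(B+\zeta)(C+\zeta)$, elimination gives $\Gamma M_1=m$ and $\Gamma(M_2-M_1)=q\ell+\zeta-1$. By (\ref{eq:lambda}), $ad\,\lambda=\Gamma(M_2-M_1)$ and $bc\,\lambda(s^*)=\Gamma(M_2+M_1)$. This proves the identities, and shows that $q\ell+\zeta-1\ge0$. Exchanging the two columns of $s$ turns $(\ell,\zeta,q)$ into $(r,-\zeta,q^*)$, so $q^*r\ge\zeta+1$. The bound on $\rho$ now follows from (\ref{eq:alg2}).
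\end{proof}

\begin{lemma}\label{lem:lc}
If $\zeta\ge0$, then $2Fm\ge0.73$. If $F\le1/20$, then $\zeta>0$, $0<\rho<0.334$ and $(1-F)\rho<0.318$.
\end{lemma}

\begin{proof}
Let $\theta=\theta_1-\theta_0$, with negative part $\theta_-$, and let $k=S/\{(A+B)(C+D)\}$. Then $E\theta=k\zeta$. Integration by parts against the two Beta densities gives $E\{(E\theta-\theta)1(\theta<0)\}=kG/(S-1)$. Therefore
$$
\rho=\frac{E\theta_-}{F\,E\theta+E\theta_-}.
$$
Convolutions of log-concave densities are log-concave and have log-concave distribution functions (Pr\'ekopa 1973). So there is $w>0$ with $P(\theta\le y)\le Fe^{y/w}$ for all $y$. It follows that $E\theta_-\le Fw$. It also follows that $\theta$ is stochastically larger than $w\log(U/F)$ for a uniform $U$, so $E\theta\ge w\{\log(1/F)-1\}$.

Thus $F<1/e$ implies $\zeta>0$ and $\rho\le1/\log(1/F)$. Since $(1-F)/\log(1/F)$ increases with $F$, the second claim follows. If $\zeta\ge0$, then also $\rho\le1$. Hence $(1-F)\rho\le1-1/e$ for every $F$, and $2Fm\ge2/e$.
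\end{proof}

\begin{lemma}\label{lem:anti}
If $s$ is significant, then $g\ge\sqrt{NBC}$ and $\zeta\ge1$.
\end{lemma}

\begin{proof}
The first claim implies the second. Indeed, it gives $a+d\ge3$, so that $g^2\ge(B+C+3)(B+C-1)>(B+C)^2$, and (\ref{eq:alg1}) applies.

For the first claim, write $Q=BC$ and assume by symmetry that $a\le d$. Suppose $g<\sqrt{NQ}$; we show that $F>1/20$. If $g<0$, raise $d$ until $g\ge0$. This lowers $F$ and leaves $g<a\le\sqrt Q$. So we may assume $0\le g<\sqrt{NQ}$.

If $Q=1$, this forces $a=1$ and $d\le3$, whence $F\ge1/15$. Now let $Q\ge2$ and $\epsilon=(B+C+1)/Q$, so that $4/Q\le\epsilon\le2$. Note that $(1-F)/F=\ell/r\le AD\ell$.

\emph{Case $a=1$.} From $(d-Q)^2<Q(d+\epsilon Q)$ we get $d/Q<2.62+0.45\epsilon$. Hence
$$
AD\ell=\frac{2D}{Q}\left\{1+\frac{d}{Q(1+\epsilon)}\right\}\le\frac{2(2.62+0.7\epsilon)(3.62+1.45\epsilon)}{1+\epsilon}<19 .
$$

\emph{Case $a=2$.} From $(2d-Q)^2<Q(d+\epsilon Q+1)$ we get $d<Q+(\epsilon Q+1)/3$. The three terms of (\ref{eq:series}) then give
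$$
AD\ell<(3+2\epsilon)\left\{1+\frac{(2+5\epsilon/6)(2+7\epsilon/3)}{(1+\epsilon)(1+2\epsilon)}\right\}\le3+2\epsilon+12\le19 .
$$

\emph{Case $a\ge3$.} Put $w=Q/N$ and $y=g/N$, so that $0\le y<\sqrt w$. The variable $H$ has mean $a-y$ and variance
$$
V=\frac{(a-y)(d-y)}{N-1}=\frac{(B+y)(C+y)}{N-1}.
$$
Let $\Delta=E|H-EH|$ and
$$
G_i=N\,E\{(H-EH)1(H\ge A-i)\}=(A-i)(D-i)P(H=A-i).
$$
Then $G_0=G$, $G_{\lceil y\rceil}=N\Delta/2$ and $G_{i+1}/G_i=1+N(y-i)/\{(B+i)(C+i)\}$. Since $F=rG$,
\begin{equation}\label{eq:Fbound}
\frac1F\le\frac{2}{Nr\Delta}\prod_{0\le i<y}\left(1+\frac{y-i}{w}\right).
\end{equation}

A Hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov 1982). So the characteristic function $\varphi$ of $H-EH$ satisfies $|\varphi(t)|\le\exp\{-2V\sin^2(t/2)\}$. We use $\Delta=\pi^{-1}\int_{\mathbb R}\{1-\text{Re}\,\varphi(t)\}t^{-2}dt$ and $\sum_k(t+2\pi k)^{-2}=\{4\sin^2(t/2)\}^{-1}$ to obtain
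\begin{equation}\label{eq:mad}
\Delta\ge\frac1\pi\int_0^{\pi/2}\frac{1-e^{-2V\sin^2t}}{\sin^2t}\,dt\ge\max\left(1-e^{-V},\ \frac{V}{\sqrt{1+2V}}\right).
\end{equation}
The first entry of the maximum comes from Jensen's inequality for $(1-e^{-z})/z$, and the second from $1-e^{-z}\ge z/(1+z)$. There are three ranges of $w$.

Suppose $w\ge1$. Then $V\ge w$, and (\ref{eq:mad}) gives $\Delta\ge0.61\sqrt w$; use the first entry for $w\le3/2$ and the second for $w\ge3/2$. If $F\le1/20$, Lemma \ref{lem:lc} and (\ref{eq:alg1}) give $1/(Nr)\le1.502(1+y)$. Also $\sum_{i\ge1}(\sqrt w-i)_+\le(w-1)/2$. With $z=w^{-1/2}\le1$, we get the contradiction
$$
\frac1F\le\frac{3.004}{0.61}(1+z)^2e^{(1-z^2)/2}\le\frac{4\times3.004}{0.61}<20 .
$$

Suppose $0.4\le w<1$. Then $V\ge V_0=(w+y)(1-y/3)^2$. Since $V_0\le1.2$, we have $1/\Delta\le1/(1-e^{-V_0})\le1/V_0+0.6$. Next, $\zeta+1=\{N(y+2)-(B+C-3)\}/(N+2)$ and $bc\le Q\{1-(B+C-1)/N\}$. Hence $bc/(\zeta+1)\le Q/(y+2)$, and (\ref{eq:rbound}) gives $1/(Nr)\le1+y+w/(y+2)$. So (\ref{eq:Fbound}) yields
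$$
\frac1F\le\frac2w\left(1+y+\frac{w}{y+2}\right)\left\{\frac{9}{(3-y)^2}+0.6(w+y)\right\}.
$$
The right side increases with $y$. At $y=z=\sqrt w$ it equals
$$
2\left(1+\frac1z+\frac{z}{z+2}\right)\left\{\frac{9}{z(3-z)^2}+0.6(1+z)\right\}.
$$
On $\sqrt{0.4}\le z\le1$, the first bracket decreases and is at most $2.822$. The second is convex and is at most $3.52$ at both endpoints. Thus $1/F<20$.

Suppose $w<0.4$. Here $3(N-Q-4)\le3(a+d-3)\le ad<Q+\sqrt{NQ}$. With $N>2.5Q$ this forces $Q\le6$. Since $N\ge B+C+6$, only $(Q,N)=(4,11)$ and $(5,13)$ remain. Up to exchanging $b$ and $c$, the tables are $(3,0,3,3)$ and $(3,0,4,4)$. They have $F=7/66$ and $F=14/143$.
\end{proof}

We will cap $\alpha\lambda$ by an explicit function $h$. For $ad>0$, put
$$
v=\frac{BC}{S},\quad \sigma=\sqrt v,\quad t=\frac gS,\quad \gamma=\frac CS,\quad
\eta=\frac{1}{1+\max(1,\sigma)},\quad h=\frac{(C+\zeta)\,\eta}{C(S-1)} .
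$$
If $\zeta\ge1$, then $S\ge2\sqrt{AD}+2\sqrt{BC}$ implies
\begin{equation}\label{eq:S}
S\ge4\left(\sigma+\sqrt{1+v}\right)^2 .
\end{equation}

\begin{lemma}\label{lem:cap}
Let $s$ be significant, and let $\alpha$ be any level in $[F,1]$. Then $\alpha\lambda\ge\eta/(S-1)$, $q\ge ad$, and
\begin{equation}\label{eq:cap}
\alpha\lambda-h\ge\frac{q}{ad}\left\{0.95J-\frac{2}{3C(S-1)}\right\}.
\end{equation}
In particular, $\alpha\lambda\ge h$ whenever $J^-\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:anti} and (\ref{eq:alg1}), $t\ge\zeta-1\ge0$. So $q\ge ad$ by (\ref{eq:alg2}). Let $\mu=q/(\zeta ad)$. Since $\zeta(v+\zeta-1)\ge(\zeta-1)(1+\sigma)^2$,
$$
\mu=1-\frac{v(\zeta-1)}{\zeta(v+t)}\ge\frac{1+2\sigma}{(1+\sigma)^2}\ge1.5\,\eta .
$$
We claim that $0.95(1-\rho)\mu\ge\eta$. If $\mu\ge1.6\eta$, this follows from $1-\rho>0.666$. If $\mu<1.6\eta$, the last display forces $0.8<\sigma<1.5$. Then $S>17$ by (\ref{eq:S}), and
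$$
\frac qS=\frac{\mu v}{1-\mu}(\zeta-1)\le4(\zeta-1).
$$
Hence (\ref{eq:rbound}) gives $1-\rho\ge\zeta(\zeta+1)/(6.25\zeta-4.25)\ge0.71$. The claim follows because $0.95\times0.71\times1.5>1$.

Now Lemma \ref{lem:series} and $\alpha\ell=(1-F)(r+J)$ give
$$
\alpha\lambda\ge0.95\,\frac{q}{ad}(r+J)=0.95\,\frac{(1-\rho)\mu}{S-1}+0.95\,\frac{q}{ad}J\ge\frac{\eta}{S-1}+0.95\,\frac{q}{ad}J .
$$
Subtracting $h$ and using $\zeta\eta\le2q/(3ad)$ proves (\ref{eq:cap}). Finally, $J^-\ge0$ implies $J\ge1/\{C(S-1)\}$.
\end{proof}

Let $\omega(k)=0.72$ if $k>S/4$, and $\omega(k)=0.28$ otherwise.

\begin{lemma}\label{lem:drift}
Let $ad>0$ and $Z=ad\,h-bc\,h(s^*)$.
\begin{enumerate}
\item[(a)] If $bc=0$, or if $s+e_1$ is significant, then $Z\ge0$.
\item[(b)] If $F<1/20$, then $Z+\omega(b)\ge2(1-F)\rho$.
\item[(c)] If $s-e_0$ is significant, then $Z\ge2(1-F)\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
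Let $v^*=bc/S$ and $\eta^*=1/\{1+\max(1,\sqrt{v^*})\}$, and put
$$
z=(v+t)\eta-(v-\gamma)\eta^*,\qquad \vartheta=\frac{v+\gamma\zeta}{v+\zeta(t+2)},\qquad k=\frac{(C+\zeta)S}{C(S-1)} .
$$
Then $Z\ge kz$. If $\zeta\ge0$, then $k\ge1$, and $\rho\le k\vartheta$ by (\ref{eq:rbound}).

If $\sigma\le1$, then $z=(t+\gamma)/2$. If $\sigma>1$, then $b,c\ge1$, and we claim that
\begin{equation}\label{eq:z}
(1+\sigma)z\ge t+\beta\gamma-\frac{3b}{4S},\qquad\text{where } \beta=\frac{2+\sigma}{2+2\sigma}>\frac12 .
\end{equation}
Indeed, $v-\gamma=v^*+b/S$. Concavity of $v/(1+\sqrt v)$ gives $v^*\eta^*\le\{v-\beta(\gamma+b/S)\}\eta$. Also $v-v^*<1$ gives $\eta^*\le5\eta/4$. These three facts yield (\ref{eq:z}).

(a) Assume $bc>0$, since the other case is immediate. Lemma \ref{lem:anti} at $s+e_1$ gives $Ad-bC\ge\sqrt{NbC}$. If $\sigma\le1$, then $bC\le N$, so $ad\ge Ad/2\ge bC$ and $z\ge0$. If $\sigma>1$, then $bC>\max(N/2,N-C)$, and
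$$
g-b\ge\sqrt{NbC}-N\ge-0.6\,C .
$$
The middle expression is nonnegative if $v\ge2$, while $\beta>0.6$ if $v<2$. So $z\ge0$ by (\ref{eq:z}).

(b) Since $F\ge1/\binom{N}{N_1}$, we have $N\ge7$. Suppose $\sigma\le1$. Lemma \ref{lem:anti} gives $t\ge0.88\sigma$ and $\zeta\ge1$. As $\gamma\le v$,
$$
\frac z\vartheta\ge\frac{(t+\gamma)(1+t/2)}{v+\gamma}\ge\frac{1.26v+\gamma}{v+\gamma}\ge1.13 .
$$
Hence $2(1-F)\rho-Z\le0.87(1-F)\rho<0.28$.

Suppose $\sigma>1$. If $b>S/4$, use (a) and $2(1-F)\rho<0.636$. If $b\le S/4$, note that $S>23$ by (\ref{eq:S}), so $t\ge0.95\sigma$. Then $Z\ge(0.95\sigma-3/16)/(1+\sigma)>0.38$, which suffices.

(c) The table $s$ is significant too. Lemma \ref{lem:anti} at $s-e_0$ gives $g\ge a+B+\sqrt{NB(C+1)}$. We check that
$$
\sqrt{SBC}\le\sqrt{NB(C+1)}+a-1 .
$$
If $a=1$, then $d>BC$, so $N\ge2C$, and the inequality holds. If $a\ge2$, put $w=BC/N$. Then $w+\sqrt w\le ad/N<a$, so $\sqrt{SBC}-\sqrt{NBC}\le\sqrt w\le a-1$. Consequently,
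$$
t\ge\sigma+\frac{B+1}{S},\qquad \zeta\ge\zeta_0=\sigma+1-\gamma,\qquad \vartheta\le\vartheta_0=\frac{v+\gamma\zeta_0}{v+\zeta_0(\sigma+2)} .
$$
It suffices to show that $z\ge2\vartheta_0$ or $z\ge2/3$.

If $\sigma\le1$, then $z\ge(\sigma+\gamma)/2$. This is at least $2\vartheta_0$ if
$$
\sigma(2v-\sigma+2)-\gamma(2+3\sigma-v)+\gamma^2(2-\sigma)\ge0 .
$$
The left side decreases on $0\le\gamma\le v$, and at $\gamma=v$ it equals $\sigma(1-\sigma)^2(1+\sigma)(2-\sigma)\ge0$.

If $\sigma>1$, then $z\ge(\sigma+\beta\gamma)/(1+\sigma)$ by (\ref{eq:z}), and $\beta\ge2/3$ when $\sigma\le2$. So $z\ge2/3$ if $\sigma\ge2$ or $\gamma\ge1/2$. Otherwise $z\ge(\sigma+2\gamma/3)/(1+\sigma)$. This is at least $2\vartheta_0$ if
$$
3v+6\sigma-\gamma(5v+12\sigma+2)+\gamma^2(4\sigma+2)\ge0 .
$$
The left side decreases on $0\le\gamma\le1/2$, and at $\gamma=1/2$ it equals $(v+2\sigma-1)/2>0$.
\end{proof}

\section{\bf Proofs of the theorems}

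\begin{proof}[Proof of Theorem \ref{thm:stein}]
Let $W_i$ indicate treatment, and let $x_{-ij}$ be the observed table without units $i$ and $j$. Then
$$
\cA f(x)=\sum_{i\ne j}W_i(1-W_j)\{Y_i(1)-Y_j(0)\}f(x_{-ij}).
$$
Put $\Phi_{ij}=E\{f(x_{-ij})\mid W_i=1,W_j=0\}$. Since $\Phi_{ij}=\Phi_{ji}$,
$$
E(\cA f)=\frac{N_1N_0}{N(N-1)}\sum_{i}\tau_i\sum_{j\ne i}\Phi_{ij}.
$$
Pair each helped unit $i$ with a harmed unit $i'$. The pair contributes $\sum_{j\ne i,i'}(\Phi_{ij}-\Phi_{i'j})$ to the double sum. Here $\Phi_{ij}$ is the mean of $f$ in the reduced experiment with unit $j$ replaced by a harmed unit. Likewise, $\Phi_{i'j}$ is the mean with unit $j$ replaced by a helped unit. Summing over $j$ according to its arm and outcome gives $-E'(\cD f)$. There are $N_{10}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\tau<0$, change $Y_i(1)$ to $1$ for $N|\tau|$ harmed units. This can only lower $p$, so we may assume $\tau=0$. If $N_{10}=0$, the sharp null holds and the result is classical. Assume from now on that $N_{10}=N_{01}\ge1$.

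\medskip
\emph{Step 1: a majorant for the test.} On tables of the reduced experiment, define
$$
\cR=\{s:ad>0,\ F<\alpha\},\qquad \phi=\alpha\ell-J\,1_{\cR}.
$$
The set $\cR$ is closed under both moves, and its members are significant. Put $\psi=\alpha+\cA\phi$. For an observed table $x=(a,b,c,d)$, write $x^-=x-(1,0,0,1)$ and $x^+=x-(0,1,1,0)$. Then $p(x)=F(x^-)$ if $ad>0$, and $p(x)=1$ otherwise.

If $bc>0$, then $\cA\ell(x)=-1$, so $\psi(x)=bc\,(J1_\cR)(x^+)-ad\,(J1_\cR)(x^-)$. If $bc=0$ and $ad>0$, then $ad\,r(x^-)=1$. In both cases Lemma \ref{lem:rec} and the definition of $J$ show that $\psi(x)\ge1$ when $p(x)\le\alpha$. When $p(x)>\alpha$, we have
\begin{equation}\label{eq:unspent}
\psi(x)=bc\,(J1_\cR)(x^+)\ \text{ if } bc>0,\qquad \psi(x)=\alpha/p(x)\ \text{ if } bc=0 .
\end{equation}
Let $\psi_0=\psi\,1(p>\alpha)$, which is nonnegative. Theorem \ref{thm:stein} gives
\begin{equation}\label{eq:first}
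\alpha-P(p\le\alpha)\ge\kappa E'(\cD\phi)+E(\psi_0).
\end{equation}

\medskip
\emph{Step 2: the unspent level.} Fix a pairing of the helped units with the harmed units. Let $M$ count the pairs in which only the helped unit is treated, and $\widetilde M$ those in which only the harmed unit is treated. At $x=(a,b,c,d)$ we have $M\le c$ and $\widetilde M\le b$.

If $bc>0$ and $\psi_0(x)>0$, then $x^+\in\cR$, so $bc<(a+1)(d+1)$. Hence $b$ and $c$ cannot both exceed $S/4$. With the convention $0/0=0$, it follows in all cases that
$$
\psi_0\ge\psi_0\{\omega(b)M/c+\omega(c)\widetilde M/b\}.
$$
For any function $f$, conditioning on one pair gives $E\{Mf(x)\}=\kappa E'\{f(s+(1,0,1,0))\}$. The mirror formula holds for $\widetilde M$.

From now on, $s=(a,b,c,d)$ is a table of the reduced experiment. Let $I$ indicate that $b=0$ or $s+e_1\in\cR$. By (\ref{eq:unspent}) and Lemma \ref{lem:rec},
$$
\frac{\psi_0(A,b,C,d)}{C}=\frac{IJ^+1(J^-<0)}{K}.
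$$
For $b=0$ this uses $p(A,0,C,d)=KF/C$. Put $\Pi=\omega(b)IJ^+1(J^-<0)\ge0$, and let a tilde denote the mirror image of a function. We have shown that
\begin{equation}\label{eq:pay}
E(\psi_0)\ge\kappa E'\big(\Pi/K+\widetilde\Pi/L\big).
\end{equation}

\medskip
\emph{Step 3: an increasing correction.} For $ad>0$, put
$$
u=\min(\alpha\lambda,h),\qquad \chi(a-1,b,c,d-1)=u/K+\widetilde u/L .
$$
By (\ref{eq:alg1}), $h/K$ is proportional to $\eta/C$, which is increasing. Also $\lambda/K$ is proportional to $L$ times the series in (\ref{eq:lambda}). The move $e_0$ raises both factors. The move $e_1$ multiplies $L$ by $(L-1)/L$ and the series by at least $(b+3)/b$, so it raises their product. Thus $\chi$ is increasing.

Theorem \ref{thm:stein}, applied to the reduced experiment, gives $E'(\cA\chi)\le0$. If that experiment has an empty arm, then $\cA\chi=0$.

Define
\begin{gather*}
R=K\{b\,\phi(s+e_1)-d\,\phi(s-e_0)+(d-b-\nu)\phi(s)\},\\
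T=ad\,u-bc\,u(s^*)+R+\Pi .
\end{gather*}
Then $\cD\phi=R/K+\widetilde R/L$. Combining (\ref{eq:first}), (\ref{eq:pay}) and $E'(\cA\chi)\le0$, we get
$$
\alpha-P(p\le\alpha)\ge\kappa E'\big(T/K+\widetilde T/L\big).
$$
It remains to prove that $T/K+\widetilde T/L\ge0$ at every $s$. We use Lemma \ref{lem:rec} at level $\alpha$, and at level $1$, where $J=\ell$, to obtain
\begin{equation}\label{eq:R}
R=\begin{cases}
2\alpha m-IJ^+, & s\notin\cR,\\
-2(1-\alpha)\rho-J^-\,1(s-e_0\notin\cR), & s\in\cR .
\end{cases}
\end{equation}

\medskip
\emph{Step 4: two boundary cases.} First suppose that $bc=0$ and $\zeta<0$. By Lemma \ref{lem:anti}, neither $s$ nor any of its neighbors is in $\cR$. So $\cD\phi=\alpha\cD\ell\ge0$. Also $\cA\chi\ge0$, because $bc=0$. Thus $T/K+\widetilde T/L\ge0$.

Next suppose that $s\in\cR$, $d=1$ and $J^-\ge0$; the mirror case is identical. Then $F(s-e_0)\le1/20$, so (\ref{eq:series}) gives $A\ge19B(C+1)\ge38$. Hence $\eta=1/2$, $\zeta<2$, $S-1\le1.08A$, and $\rho\le(BC+\zeta)/(AD)\le1/19$. By Lemma \ref{lem:cap}, both $ad\,u-bc\,u(s^*)$ and its mirror image are at least
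$$
\frac{a-3BC}{2(S-1)}\ge0.37 .
$$
Since $a\ge2$, (\ref{eq:R}) gives $\widetilde R\ge-2\rho$. So $\widetilde T\ge1/4$ and $T\ge-J^-$. Finally,
$$
\frac{J^-}{K}=J(s-e_0)\le\frac{\alpha}{B(C+1)}\le\frac{1}{4(B+2)}=\frac1{4L},
$$
and again $T/K+\widetilde T/L\ge0$.

\medskip
\emph{Step 5: all other tables.} We show that $T\ge0$; then $\widetilde T\ge0$ by symmetry. Let $T_0$ be $T$ with $u(s^*)$ replaced by $h(s^*)$, so that $T\ge T_0$.

\emph{Case 1: $I=0$.} Here $s\notin\cR$ and $T=ad\,u-bc\,u(s^*)+2\alpha m$. This is positive if $c=0$. For $c>0$, Lemma \ref{lem:series} shows that it is nonnegative if $ad=0$ or $u=\alpha\lambda$. Otherwise $u=h=\delta\alpha\lambda$ with $\delta<1$. Comparing the series (\ref{eq:lambda}) term by term,
$$
\frac{h(s^*)}{h}\le\frac Cc\sqrt{\frac{BC}{bc}}\le\frac{(b+3)(c+3)}{bc}\le\frac{\lambda(s^*)}{\lambda}.
$$
So $u(s^*)\le\delta\alpha\lambda(s^*)$, and $T\ge2(1-\delta)\alpha m\ge0$.

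\emph{Case 2: $I=1$ and $\alpha\le F$.} Here $\zeta\ge0$, by Step 4 if $b=0$, and by Lemma \ref{lem:anti} at $s+e_1$ otherwise. Also $J^-<0$, and
$$
T_0=ad\,u-bc\,h(s^*)+2\alpha m-\{1-\omega(b)\}J^+ .
$$
As a function of the level, $J^+$ is affine, nonpositive at $0$, and equal to $1$ at $F$. Thus $J^+\le\alpha/F$, and the last two terms have a nonnegative sum by Lemma \ref{lem:lc}. This settles the case $bc=0$. With Lemma \ref{lem:drift}(a), it also settles the case in which $ad>0$ and $u=h$.

In the remaining case $bc>0$, the table $s^*$ is significant, and Lemma \ref{lem:series} gives
$$
T_0=bc\,\{\alpha\lambda(s^*)-h(s^*)\}-\{1-\omega(b)\}J^+ .
$$
This expression is affine in $\alpha$, so it suffices to check it at the two ends of the interval $[F(s+e_1),F]$. At the left end, $J^+=0$ and $J^-(s^*)=0$, so Lemma \ref{lem:cap} applies. At the right end, $J^+=1$ and $J(s^*)=1/(bc)$. There (\ref{eq:cap}) gives
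$$
bc\,\{\alpha\lambda(s^*)-h(s^*)\}\ge0.95-\frac{2b}{3(S-1)}\ge1-\omega(b).
$$

\emph{Case 3: $I=1$, $\alpha>F$ and $ad=0$.} Lemma \ref{lem:lc} gives $2\alpha m\ge1.36\,\alpha/F$. If $b=0$, then $T\ge2\alpha m-\alpha/F>0$. If $b>0$, then $s+e_1\in\cR$ forces $a=0$, and $F<1/20$ gives $D>19BC$. By (\ref{eq:series}),
$$
(L-1)r\le\frac{D+b}{D-bc}\le\frac{10}{9},\qquad J^+=1+(L-1)r\left(\frac\alpha F-1\right)\le\frac{10\,\alpha}{9F}.
$$
Moreover, $\zeta<1$ gives $bc\,h(s^*)\le BC/D<1/19$. Hence $T_0\ge1.36-10/9-1/19>0$.

\emph{Case 4: $s\in\cR$ and $J^-<0$.} Here
$$
T_0=ad\min(\alpha\lambda,h)-bc\,h(s^*)-2(1-\alpha)\rho-J^-+\omega(b)J^+ .
$$
This expression is concave in $\alpha$, so it suffices to check it at the two ends of $[F,F(s-e_0)]$. At the left end it agrees with the expression in Case 2, which is nonnegative. At the right end, $J^-=0$ and $J^+\ge1$, and $\alpha\lambda\ge h$ by Lemma \ref{lem:cap}. So it is at least $Z-2(1-F)\rho+\omega(b)$, which is nonnegative by Lemma \ref{lem:drift}(b).

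\emph{Case 5: $s\in\cR$ and $J^-\ge0$.} By Step 4 we have $d\ge2$, so $s-e_0$ is significant. Then $R=-2(1-\alpha)\rho$, and $u=h$ by Lemma \ref{lem:cap}. Therefore $T_0\ge Z-2(1-F)\rho\ge0$ by Lemma \ref{lem:drift}(c).

These cases cover all remaining tables, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:lf} and \ref{cor:two}]
If a monotone test rejects at $x$, it rejects at every table with the same margins and a larger $n_{11}$. Under the sharp null with $N_{11}$ equal to the margin $n_{+1}$ of $x$, it therefore rejects with probability at least $p(x)$. So a monotone test of level $\alpha$ under the sharp null has its rejection region inside $\{p\le\alpha\}$. Theorem \ref{thm:main} now gives both parts of Corollary \ref{cor:lf}.

For Corollary \ref{cor:two}, apply Theorem \ref{thm:main} to each tail at half the level, exchanging the two outcome values for the lower tail. An exchangeable assignment is completely randomized given $N_1$, and $p=1$ if an arm is empty.
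\end{proof}

\section*{\bf References}
\begin{description}\itemsep=0pt

\item Altham, P. M. E. (1969). Exact Bayesian analysis of a $2\times2$ contingency table, and Fisher's ``exact'' significance test. {\it Journal of the Royal Statistical Society, Series B}, {\bf 31}, 261--269.

\item Aronow, P. M., Chang, H., and Lopatto, P. (2023). Fast computation of exact confidence intervals for randomized experiments with binary outcomes. arXiv:2305.09906.

\item Aronow, P. M., Green, D. P., and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. {\it The Annals of Statistics}, {\bf 42}, 850--871.

\item Caughey, D., Dafoe, A., Li, X., and Miratrix, L. (2023). Randomisation inference beyond the sharp null: bounded null hypotheses and quantiles of individual treatment effects. {\it Journal of the Royal Statistical Society, Series B}, {\bf 85}, 1471--1491.

\item Chiba, Y. (2015). Exact tests for the weak causal null hypothesis on a binary outcome in randomized trials. {\it Journal of Biometrics and Biostatistics}, {\bf 6}, 244.

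\item Ding, P. (2017). A paradox from randomization-based causal inference. {\it Statistical Science}, {\bf 32}, 331--345.

\item Ding, P. and Dasgupta, T. (2016). A potential tale of two-by-two tables from completely randomized experiments. {\it Journal of the American Statistical Association}, {\bf 111}, 157--168.

\item Fisher, R. A. (1935). {\it The Design of Experiments}. Oliver \& Boyd.

\item Holmes, S. (2004). Stein's method for birth and death chains. In {\it Stein's Method: Expository Lectures and Applications}. Institute of Mathematical Statistics.

\item Li, X. and Ding, P. (2016). Exact confidence intervals for the average causal effect on a binary outcome. {\it Statistics in Medicine}, {\bf 35}, 957--960.

\item Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in {\it Statistical Science} (1990), {\bf 5}, 465--480.

\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\it Acta Scientiarum Mathematicarum}, {\bf 34}, 335--343.

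\item Rigdon, J. and Hudgens, M. G. (2015). Randomization inference for treatment effects on a binary outcome. {\it Statistics in Medicine}, {\bf 34}, 924--935.

\item Robins, J. M. (1988). Confidence intervals for causal parameters. {\it Statistics in Medicine}, {\bf 7}, 773--785.

\item Stein, C. (1986). {\it Approximate Computation of Expectations}. Institute of Mathematical Statistics.

\item Sudijono, T., Dobriban, E., and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.

\item Tocher, K. D. (1950). Extension of the Neyman--Pearson theory of tests to discontinuous variates. {\it Biometrika}, {\bf 37}, 130--144.

\item Vatutin, V. A. and Mikhailov, V. G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. {\it Theory of Probability and Its Applications}, {\bf 27}, 734--743.

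\item Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. {\it Journal of the American Statistical Association}, {\bf 116}, 1898--1913.

\item Zhang, P. (2026). Fast algorithms for exact confidence intervals in randomized experiments with binary outcomes. arXiv:2602.20498.

\end{description}

\end{document}
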